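\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{define}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\bilip}{bilip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\title{Extending Bilipschitz Mappings in Hilbert Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which bilipschitz mappings of an arbitrary subset of an infinite-dimensional Hilbert space extend to bilipschitz mappings of the whole space, and which extend to bilipschitz homeomorphisms. In both cases the only obstruction is one of Lipschitz homotopy. As a consequence, every bilipschitz mapping of a separated net extends, with a polynomial bound. This settles the Hilbert space form of a problem of Alestalo, Trotsenko and V\"ais\"al\"a. Further, every $L$-bilipschitz mapping of a compact set extends to a bilipschitz homeomorphism whose constant depends on $L$ alone.
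\end{abstract}

\section{Introduction}
The aim of this article is to find the bilipschitz counterpart of Kirszbraun's theorem in an infinite-dimensional real Hilbert space $H$. Kirszbraun's theorem~\cite{Kir,Val} extends any Lipschitz mapping $f\colon A\to H$, where $A\subseteq H$, to all of $H$. For bilipschitz mappings some hypothesis is needed: if $f$ fixes the unit sphere pointwise and sends one exterior point to the origin, then a bilipschitz extension would have to send the whole exterior into the unit ball. We give a necessary and sufficient condition, valid for every set $A$, and we verify it for large classes of sets.

In $\R^d$, a central test case is the question of Alestalo, Trotsenko and V\"ais\"al\"a~\cite[4.4(ii)]{ATV}: does every bilipschitz mapping of a separated net of $\R^d$ into $\R^d$ have a bilipschitz extension? Dymond and Kalu\v{z}a reduced it to the integer lattice~\cite{DK} and answered it positively in the plane~\cite{DK2}. Lebedeva~\cite[Theorem~14.1]{Leb} has recently obtained the positive answer for every $d\geq2$; see also the problem on quasi-isometries in~\cite{Pet}. Her proof finds local approximations by compactness and joins them using Sullivan's deformation theory~\cite{Sul}, in a number of steps which depends on $d$. Neither ingredient is available in Hilbert space.

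For general subsets of $\R^d$, $d\neq4$, Tukia and V\"ais\"al\"a~\cite{TV} showed that a bilipschitz extension exists whenever a quasiconformal one does. The known results which assume nothing about $f$ enlarge the target space~\cite{DS,MMMR}. In Hilbert space they extend the mapping $(f,0)\colon A\to H\oplus H$, but they say nothing about $f$ itself. On the topological side, Klee~\cite{Klee} proved that homeomorphisms between compact subsets of $H$ extend, Anderson~\cite{And} generalised this to $Z$-sets, and Hilbert manifolds are classified by their homotopy type (see~\cite{Hen}). These theorems come without Lipschitz estimates.

\subsection*{Main Results}
We measure closeness at a point $x$ in units of a function $\delta(x)$. The two examples to keep in mind are the distance to a closed set and a positive constant.

\begin{define}\label{def:equiv}
A \emph{gauge} is a $1$-Lipschitz function $\delta\colon H\to[0,\infty)$. Let $\delta,\delta'$ be gauges and $M\geq1$.
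\begin{enumerate}[(a)]
\item A mapping $F\colon H\to H$ is \emph{$M$-admissible} from $\delta$ to $\delta'$ if it is $M$-Lipschitz and $M^{-1}\delta\leq\delta'\circ F\leq M\delta$.
\item An \emph{$M$-deformation} for $\delta$ is a family $(P_t)_{t\in[0,1]}$ of $M$-admissible mappings from $\delta$ to $\delta$ with $P_0=\id$ and $\norm{P_s(x)-P_t(x)}\leq M|s-t|\delta(x)$ for all $s,t,x$.
\item An $M$-admissible $F$ from $\delta$ to $\delta'$ is an \emph{$M$-equivalence} if there is an $M$-admissible $G$ from $\delta'$ to $\delta$ such that $G\circ F$ and $F\circ G$ are the final mappings of $M$-deformations for $\delta$ and $\delta'$, respectively.
\end{enumerate}
\end{define}

Our first theorem is the general criterion. Throughout the article, $C$ and $c$ stand for absolute constants.

\begin{thm}\label{thm:main}
Let $A\subseteq H$ be non-empty and closed, let $f\colon A\to H$ be $L$-bilipschitz, and put $\delta:=\dist(\cdot,A)$ and $\delta':=\dist(\cdot,f(A))$.
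\begin{enumerate}[(i)]
\item\label{main1} The mapping $f$ extends to a bilipschitz mapping $H\to H$ if and only if, for some $M$, it has an $M$-Lipschitz extension $F\colon H\to H$ with
\[
\dist(F(x),f(A))\geq\frac{\dist(x,A)}{M}\qquad\text{for all }x\in H.
\]
\item\label{main2} The mapping $f$ extends to a bilipschitz homeomorphism of $H$ onto itself if and only if, for some $M$, it extends to an $M$-equivalence from $\delta$ to $\delta'$.
\end{enumerate}
Furthermore, the bilipschitz constant of the extension can be bounded by $C(LM)^c$ in \eqref{main1}, and in terms of $M$ alone in \eqref{main2}.
\end{thm}

No injectivity is asked of $F$ in either part. The second theorem answers the question of Alestalo, Trotsenko and V\"ais\"al\"a in Hilbert space.

\begin{thm}\label{thm:nets}
Let $A$ be an $r$-separated $R$-net of $H$ and let $f\colon A\to H$ be $L$-bilipschitz. Then $f$ has an extension $\Phi\colon H\to H$ with
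\[
\bilip(\Phi)\leq C\left(\frac{LR}{r}\right)^{c}.
\]
If $f(A)$ is also an $R$-net, then $\Phi$ may in addition be chosen surjective.
\end{thm}

A surjective extension can only exist if $f(A)$ is a net, and in infinite dimensions this is not automatic. Restricting to a sparse net shows that every quasi-isometry of $H$ lies at bounded distance from a bilipschitz homeomorphism. The third theorem is a Lipschitz version of Klee's theorem.

\begin{thm}\label{thm:compact}
Let $A\subseteq H$ be a set whose intersection with each closed ball is compact. Then every $L$-bilipschitz mapping $f\colon A\to H$ extends to a $K$-bilipschitz homeomorphism of $H$ onto itself, where $K$ depends only on $L$.
\end{thm}

This covers all closed doubling sets, with no dependence on the doubling constant. In particular, every $L$-bilipschitz copy of $\R^d$ in $H$ is straightened by a bilipschitz homeomorphism whose constant does not depend on $d$.

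\subsection*{Remarks on the setting}
Infinite dimension matters in Theorem~\ref{thm:main}. A parametrisation of a round circle by a smooth trefoil in $\R^3$ satisfies the condition in \eqref{main1}, by the usual degree one mapping between the knot complements, yet it has no bilipschitz extension. The Hilbert norm matters in Theorem~\ref{thm:nets}: Proposition~\ref{prop:Lp} shows that the theorem fails in $L_p$ for every $p\in(1,\infty)\setminus\set2$. Our method does not decide whether the extension constant for nets of $\R^d$ can be bounded independently of $d$.

\subsection*{Strategy for the proofs of the main theorems}
All three theorems rest on the following approximation result.

\begin{thm}\label{thm:approx}
Let $\delta,\delta'$ be gauges and $M\geq1$.
\begin{enumerate}[(i)]
\item\label{app1} Let $F,G\colon H\to H$ be $M$-Lipschitz with $\norm{x-G(F(x))}\leq M\delta'(F(x))$ for all $x$. Then there is a $CM^c$-bilipschitz $\Phi\colon H\to H$ with $\norm{\Phi(x)-F(x)}\leq\delta'(F(x))/2$ for all $x$.
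\item\label{app2} Let $F$ be an $M$-equivalence from $\delta$ to $\delta'$. Then there is a $K$-bilipschitz bijection $\Phi\colon H\to H$ with $\norm{\Phi(x)-F(x)}\leq K\delta(x)$ for all $x$, where $K$ depends only on $M$. If $\delta=\delta'$ is constant, then $K\leq CM^c$.
\end{enumerate}
\end{thm}

Let $S$ be the unit sphere of $H$, and put $U:=\set{\delta>0}$ and $U':=\set{\delta'>0}$. The mapping $\Phi$ of part \eqref{app2} is a composition
\[
U\longrightarrow U\times S\longrightarrow U'\times S\longrightarrow U',
\]
in which the spheres are scaled to radius $\delta$ or $\delta'$. The outer arrows are built in Section~\ref{sec:absorb}. There we view $H$ as a group of paths of rotations, following the parallel transport construction of Terng and Thorbergsson~\cite{TT}. The endpoint of a path exhibits a sphere of any prescribed size as a factor of $H$, and an infinite product of such factors can absorb one more. Product decompositions with a sphere factor also appear in the recent preprint~\cite{Ball}, on the bilipschitz equivalence of balls and spheres; we do not use its results.

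The middle arrow takes two steps. In Section~\ref{sec:tubes} we nest tubes around the graphs of $F$ and $G$, in the spirit of Klee's graph trick and Mazur's stable equivalence theorem~\cite{Maz2}. In Section~\ref{sec:swindle} we adapt the Schoenflies argument of Mazur and Morse~\cite{Maz,Mor}, in the two-hole form used by Gehring~\cite{Geh}. That argument repeats one construction infinitely often, and normally the copies shrink to a point. Here the base $U$ cannot be shrunk. However, a Hilbert sphere has room for infinitely many separated copies of equal size, and this preserves the Lipschitz bounds.

The general criterion follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions are necessary, since a bilipschitz extension, with its inverse in \eqref{main2}, satisfies them. Suppose $F$ is as in \eqref{main1}, and let $G$ be an $L$-Lipschitz extension of $f^{-1}$ to $H$. Since $\id-G\circ F$ vanishes on $A$,
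\[
\norm{x-G(F(x))}\leq(1+LM)\delta(x)\leq M(1+LM)\delta'(F(x)).
\]
So Theorem~\ref{thm:approx}\eqref{app1} applies. In case \eqref{main2} we apply Theorem~\ref{thm:approx}\eqref{app2}. In both cases $\Phi=F=f$ on $A$, because $\delta$ and $\delta'\circ F$ vanish there.
\end{proof}

\section{Notation}
The space $H$ need not be separable. We identify Hilbert spaces of equal dimension isometrically when this is convenient. The constants $C,c$ may change from line to line. We write $\N=\set{1,2,\ldots}$ and $\N_0=\N\cup\set0$.

\paragraph{Sets.} Open and closed balls are written $B(x,r)$ and $\cl B(x,r)$. A set is \emph{$r$-separated} if its distinct points are at least $r$ apart, and it is an \emph{$R$-net} if the closed balls of radius $R$ around its points cover the space.

\paragraph{Mappings.} We write $\lip(f)$ for the Lipschitz constant and $\bilip(f):=\max\set{\lip(f),\lip(f^{-1})}$. A bilipschitz mapping is not assumed to be surjective. We use three standard facts without comment. If $\lip(q)\leq1/2$, then $\id+q$ is a $2$-bilipschitz bijection. A mapping of a segment whose pointwise Lipschitz constant is everywhere at most $K$ is $K$-Lipschitz. The time-one flow of a bounded continuous vector field that is $K$-Lipschitz in space is an $e^K$-bilipschitz bijection.

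\paragraph{Quoted results.} We need two. Kirszbraun's theorem states that an $L$-Lipschitz mapping from a subset of $H$ to $H$ has an $L$-Lipschitz extension to $H$. The theorem of Benyamini and Sternfeld~\cite{BS} states that the unit sphere of an infinite-dimensional normed space is Lipschitz contractible. Thus there are $o\in S$ and a Lipschitz mapping
\begin{equation}\label{eq:contr}
S\times[0,1]\to S,\quad(\sigma,s)\mapsto\kappa_s(\sigma),\qquad\text{with }\kappa_0\equiv o,\quad\kappa_1=\id.
\end{equation}
Its constant may be taken absolute. Indeed, write $H=\ell_2\oplus H_1$. A contraction of the sphere of $\ell_2$, extended homogeneously and applied to the first summand, deforms $S$ into a hemisphere.

\section{Absorbing a sphere.}\label{sec:absorb}
The goal of this section is the following theorem.

\begin{thm}\label{thm:absorb}
For a gauge $\delta$ let $\Sigma_\delta:=\set{(x,u)\in H\times H\colon\norm u=\delta(x)}$. There is a $C$-bilipschitz bijection $\Theta\colon\Sigma_\delta\to H$ with $\norm{\Theta(x,u)-x}\leq\delta(x)/2$ for all $(x,u)\in\Sigma_\delta$.
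\end{thm}

The building block reads off a point $\pi_r(x)\in S$ from $x\in H$ and overwrites it by any other point of $S$, moving $x$ by at most $Cr$.

\begin{lemma}\label{lemma:exchange}
There are mappings $\pi_r\colon H\to S$ and $\Lambda_r\colon H\times S\to H$, for $r>0$, such that
\begin{enumerate}[(i)]
\item\label{ex1} $\pi_r(\Lambda_r(x,\sigma))=\sigma$ and $\Lambda_r(\Lambda_r(x,\sigma),\pi_r(x))=x$;
\item\label{ex2} $\norm{\Lambda_r(x,\sigma)-x}\leq Cr$;
\item\label{ex3} whenever $r\leq r'$,
\begin{align*}
r\norm{\pi_r(x)-\pi_{r'}(x')}&\leq C\left(\norm{x-x'}+r'-r\right),\\
\norm{\Lambda_r(x,\sigma)-\Lambda_{r'}(x',\sigma')}&\leq C\left(\norm{x-x'}+r\norm{\sigma-\sigma'}+r'-r\right).
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathfrak g$ be the Hilbert space of skew-adjoint Hilbert--Schmidt operators on $H$. The space $\mc G:=L^2((0,\infty);\mathfrak g)$ has the same dimension as $H$, so we may construct the mappings on $\mc G$.

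\paragraph{A group structure on $\mc G$.} For $x\in\mc G$ let $g_x(t)$, $t\geq0$, solve $g_x'=g_xx$, $g_x(0)=I$. Each $g_x(t)$ is an orthogonal operator. Since $(g_xg_y^{-1})'=g_x(x-y)g_y^{-1}$, we have
\begin{equation}\label{eq:g}
\norm{g_x(t)-g_y(t)}_{\mathrm{op}}\leq\sqrt t\,\norm{x-y}.
\end{equation}
Define $x*y:=g_y^{-1}xg_y+y$. Differentiation gives $g_{x*y}=g_xg_y$. As $x\mapsto g_x$ is injective, $(\mc G,*)$ is a group, with neutral element $0$ and inverse $x^{-1}=-g_xxg_x^{-1}$. The elements supported in $[0,T]$ form a subgroup. Conjugation by orthogonal operators preserves the norm of $\mathfrak g$, so
\begin{equation}\label{eq:disp}
\norm{x*y-y}=\norm x=\norm{x^{-1}}.
\end{equation}
If $x,x'$ are supported in $[0,T]$ and $y,y'$ are arbitrary, then \eqref{eq:g} gives
\begin{equation}\label{eq:mult}
\begin{aligned}
\norm{x*y-x'*y'}&\leq\norm{x-x'}+\bigl(1+2\sqrt T\norm x\bigr)\norm{y-y'},\\
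\norm{x^{-1}-(x')^{-1}}&\leq\bigl(1+2\sqrt T\norm x\bigr)\norm{x-x'}.
\end{aligned}
\end{equation}
The point is that these bounds do not involve the size of $y$.

\paragraph{Construction of $\pi_r$.} Write $r=2^{-n-s}$ with $n\in\Z$ and $s\in[0,1]$, put $t_n:=4^{n+1}$, and set
\[
\pi_r(x):=g_x(t_n)\,\kappa_s\bigl(g_x(t_n)^{-1}g_x(t_{n+1})\,o\bigr),
\]
with $\kappa$ from \eqref{eq:contr}. The pairs $(n,1)$ and $(n+1,0)$ give the same value. Since $t_{n+1}\leq16r^{-2}$, the mapping $\pi_r$ is $C/r$-Lipschitz by \eqref{eq:g}. Also $\pi_r(x)$ is $C$-Lipschitz as a function of $\log r$. This proves the first inequality of \eqref{ex3}.

If $h$ is supported in $[0,r^{-2}]$, then $g_h$ is constant on $[r^{-2},\infty)$, and this interval contains $t_n$ and $t_{n+1}$. Hence
\begin{equation}\label{eq:equivariant}
\pi_r(h*x)=g_h(r^{-2})\,\pi_r(x).
\end{equation}

\paragraph{Construction of $\Lambda_r$.} For $p,q\in S$ making an angle $\theta\leq\pi/3$, define $\xi(p,q)\in\mathfrak g$ by
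\[
\xi(p,q)v:=\frac{\theta}{\sin\theta}\bigl(\langle v,p\rangle q-\langle v,q\rangle p\bigr).
\]
Then $\exp(\xi(p,q))p=q$. Moreover $\xi$ is bounded and Lipschitz, because $\theta/\sin\theta$ is a smooth function of $\langle p,q\rangle\in[1/2,1]$. Choose an absolute $m\in\N$ so that $\norm{\kappa_{i/m}(\sigma)-\kappa_{(i-1)/m}(\sigma)}\leq1$ for all $\sigma$ and $1\leq i\leq m$, and put $\xi_i(\sigma):=\xi(\kappa_{(i-1)/m}(\sigma),\kappa_{i/m}(\sigma))$.

Fix a smooth function $\varphi$ with support in $[0,1]$ and integral $1$, and let $\varphi_r(t):=r^2\varphi(r^2t)$. Then $\norm{\varphi_r}_2=r\norm\varphi_2$, while $\norm{\partial_r\varphi_r}_2$ does not depend on $r$. The element
\[
h_r(\sigma):=(\varphi_r\xi_m(\sigma))*\cdots*(\varphi_r\xi_1(\sigma))
\]
is supported in $[0,r^{-2}]$, has norm at most $Cr$, and satisfies
\[
g_{h_r(\sigma)}(r^{-2})\,o=\exp(\xi_m(\sigma))\cdots\exp(\xi_1(\sigma))\,o=\sigma.
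\]
For $r\leq r'\leq2r$, applying \eqref{eq:mult} with $T=r^{-2}$ gives
\[
\norm{h_r(\sigma)-h_{r'}(\sigma')}\leq C\left(r\norm{\sigma-\sigma'}+r'-r\right).
\]
Now define
\[
\Lambda_r(x,\sigma):=h_r(\sigma)*h_r(\pi_r(x))^{-1}*x.
\]
The first identity in \eqref{ex1} follows from \eqref{eq:equivariant}, and the second then follows by cancellation in the group. Part \eqref{ex2} follows from \eqref{eq:disp}. The second inequality of \eqref{ex3} follows from \eqref{eq:mult} and the first inequality if $r'\leq2r$. It follows from \eqref{ex2} if $r'>2r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:absorb}]
Identify $H$ with the $\ell_2$-sum of copies of $H$ indexed by $k\in\N_0$, and write $x=(x_k)$. For $r>0$ put $r_k:=2^{-k}r$ and define $\Theta_r\colon H\times S\to H$ by $\Theta_r(x,\sigma)=y$, where
\[
y_0:=\Lambda_{r_0}(x_0,\sigma),\qquad y_k:=\Lambda_{r_k}\bigl(x_k,\pi_{r_{k-1}}(x_{k-1})\bigr)\quad(k\geq1).
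\]
By Lemma~\ref{lemma:exchange}\eqref{ex1} and \eqref{ex2}, this is a bijection with inverse
\[
\sigma=\pi_{r_0}(y_0),\qquad x_k=\Lambda_{r_k}\bigl(y_k,\pi_{r_{k+1}}(y_{k+1})\bigr).
\]
In both formulas each coordinate depends on just two neighbouring coordinates. Summing the squares of the estimates in Lemma~\ref{lemma:exchange}, we find an absolute $C_1\geq1$ with the following property. If $r\leq r'$, $y=\Theta_r(x,\sigma)$ and $y'=\Theta_{r'}(x',\sigma')$, then $\norm{y-x}\leq C_1r$ and
\begin{equation}\label{eq:Theta}
\begin{aligned}
\norm{y-y'}&\leq C_1\left(\norm{x-x'}+r\norm{\sigma-\sigma'}+r'-r\right),\\
\norm{x-x'}+r\norm{\sigma-\sigma'}&\leq C_1\left(\norm{y-y'}+r'-r\right).
\end{aligned}
\end{equation}
Let $\varepsilon:=1/(2C_1)$. Set $\Theta(x,\delta(x)\sigma):=\Theta_{\varepsilon\delta(x)}(x,\sigma)$ if $\delta(x)>0$, and $\Theta(x,0):=x$ if $\delta(x)=0$. The displacement bound holds by the choice of $\varepsilon$.

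Suppose $0<\delta(x)\leq\delta(x')$, $u=\delta(x)\sigma$ and $u'=\delta(x')\sigma'$. Then
\[
\delta(x)\norm{\sigma-\sigma'}\leq\norm{u-u'}\leq\delta(x)\norm{\sigma-\sigma'}+\norm{x-x'}.
\]
For $r=\varepsilon\delta(x)$ and $r'=\varepsilon\delta(x')$ we have $C_1(r'-r)\leq\norm{x-x'}/2$, so \eqref{eq:Theta} gives both bilipschitz bounds for this pair. If $\delta(x)=0$, they follow from the displacement bound and $\delta(x')\leq\norm{x-x'}$.

For surjectivity, let $y\in H$; we may assume $\delta(y)>0$. Let $x(r)$ be the first component of $\Theta_r^{-1}(y)$, and put $x(0):=y$. This is a $C_1$-Lipschitz function of $r\in[0,\infty)$. Therefore $r\mapsto\varepsilon\delta(x(r))$ is a contraction of $[0,\infty)$. Its fixed point is positive and provides a preimage of $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}\eqref{app1}]
Put
\[
v(x):=\frac{x-G(F(x))}{2M},\qquad s(x):=\sqrt{\delta'(F(x))^2-\norm{v(x)}^2}.
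\]
We have $\norm{v(x)}\leq\delta'(F(x))/2$, and $\sqrt{a^2-b^2}$ is $2$-Lipschitz on $\set{0\leq b\leq a/2}$. Identifying $H\oplus\R$ with $H$, we obtain a $CM^c$-Lipschitz mapping $x\mapsto(F(x),(v(x),s(x)))$ of $H$ into $\Sigma_{\delta'}$. It has the Lipschitz left inverse $(y,(v,s))\mapsto G(y)+2Mv$. Its composition with the mapping of Theorem~\ref{thm:absorb} is the required $\Phi$.
\end{proof}

\section{Nesting the tubes.}\label{sec:tubes}
In this section and the next we fix an $M$-equivalence $F$ from $\delta$ to $\delta'$, a mapping $G$ as in Definition~\ref{def:equiv}, and an $M$-deformation $(P_t)$ with $P_1=G\circ F$. In particular,
\begin{equation}\label{eq:GF}
\norm{x-G(F(x))}\leq M\delta(x),\qquad\norm{y-F(G(y))}\leq M\delta'(y).
\end{equation}
Recall that $U=\set{\delta>0}$ and $U'=\set{\delta'>0}$. If these sets are empty, then $G=F^{-1}$ and there is nothing to prove, so we assume that they are not.

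Let $Y$ be a Hilbert space or its unit sphere. For $p=(x,u)$ and $q=(x',u')$ in $U\times Y$ put
\[
\varrho(p,q):=\frac{\norm{x-x'}}{\delta(x)}+\norm{u-u'},\qquad b(p):=F(x).
\]
On $U'\times Y$ define $\varrho$ in the same way using $\delta'$, and put $b(y,u):=y$.

\begin{define}
A bijection $\phi$ between open subsets of these spaces is \emph{$K$-controlled} if both $\psi=\phi$ and $\psi=\phi^{-1}$ satisfy, at every point $p$ of their domain,
\[
\limsup_{q\to p}\frac{\varrho(\psi(p),\psi(q))}{\varrho(p,q)}\leq K\qquad\text{and}\qquad\norm{b(\psi(p))-b(p)}\leq K\delta'(b(p)).
\]
\end{define}

The last condition implies $\delta'(b(\psi(p)))\leq(K+1)\delta'(b(p))$. Hence, for $K\geq1$, a composition of two $K$-controlled mappings is $3K^2$-controlled.

Let $E:=H\oplus H$, and let $B_R$ be the open ball of radius $R$ about $0$ in $E$. We will prove the following.

\begin{prop}\label{prop:tubes}
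There are $K=K(M)$ and a $K$-controlled mapping $\phi$ of $U\times B_{11}$ onto an open subset of $U'\times B_K$ such that
\begin{enumerate}[(i)]
\item\label{tu1} $\phi(U\times B_{1/2})\subseteq U'\times B_1$;
\item\label{tu2} $U'\times B_{10}\subseteq\phi(U\times B_1)$;
\item\label{tu3} $\phi(U\times\cl{B_{10}})$ is closed in $U'\times E$.
\end{enumerate}
If $\delta=\delta'$ is constant, then $K\leq CM^c$.
\end{prop}

We work in $W:=H\oplus H\oplus H$. For $p=(x,y,z)\in W$ write $\delta(p):=\delta(x)$ and $\delta'(p):=\delta'(y)$. Consider the two families of tubes
\[
N_R:=\set{p\colon\norm{(y-F(x),z)}<R\delta(x)},\qquad N'_R:=\set{p\colon\norm{(x-G(y),z)}<R\delta'(y)},
\]
and the corresponding compressions
\[
s_\lambda(p):=\bigl(x,\,F(x)+\lambda(y-F(x)),\,\lambda z\bigr),\qquad
s'_\lambda(p):=\bigl(G(y)+\lambda(x-G(y)),\,y,\,\lambda z\bigr).
\]
For $\lambda>0$ these are bilipschitz bijections of $W$, with $s_\lambda(N_R)=N_{\lambda R}$ and $s'_\lambda(N'_R)=N'_{\lambda R}$.

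Put $\eta:=1/(8M^2)$ and $R_0:=7M^2$. For $p\in N_\eta$ and $d:=\delta(x)$, we get from \eqref{eq:GF} that
\begin{equation}\label{eq:thin}
\norm{G(y)-P_1(x)}\leq M\eta d,\qquad\norm{x-G(y)}\leq2Md,\qquad\frac d{2M}\leq\delta'(y)\leq2Md.
\end{equation}
Hence $N_\eta\subseteq N'_{R_0}$, and by symmetry $N'_\eta\subseteq N_{R_0}$.

Call a bijection $h$ of $W$ \emph{$\delta$-tame with constant $K$} if it is $K$-bilipschitz and
\[
\norm{h(p)-p}\leq K\delta(p),\qquad K^{-1}\delta(p)\leq\delta(h(p))\leq K\delta(p)\qquad\text{for all }p\in W.
\]
Such an $h$, and also its inverse, maps $N_R$ into $N_{R'}$ for some $R'=R'(R,K,M)$. The homotopies are used only in the next lemma.

\begin{lemma}\label{lemma:undo}
For every $\lambda\in(0,\eta]$ there is a $\delta$-tame bijection $h$, with constant depending only on $M$ and $\lambda$, such that $h=s'_\lambda$ on $N_\eta$.
\end{lemma}
\begin{proof}
Here $K$ denotes constants depending on $M$ and $\lambda$. For a Lipschitz mapping $Q\colon H\oplus H\to H$ put
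\[
T_Q(x,y,z):=\bigl(z+Q(x,y),\;y,\;z+Q(x,y)-x\bigr).
\]
This is a bilipschitz bijection of $W$: if its value is $(x',y,z')$, then $x=x'-z'$ and $z=x'-Q(x,y)$. Let $n:=\lceil M/\eta\rceil$ and
\[
Q_k(x,y):=P_{k/n}(x)\quad(0\leq k\leq n),\qquad Q_{n+1}(x,y):=G(y)+\lambda(x-G(y)).
\]
Let $(J_t)_{t\in[0,n+3]}$ interpolate linearly between consecutive members of the list
\[
\id,\quad T_{Q_0},\quad T_{Q_1},\quad\ldots,\quad T_{Q_{n+1}},\quad s'_\lambda.
\]

Every $J_t$ is a $K$-bilipschitz bijection. On the first interval it is the shear $(x+tz,y,z)$. On the middle intervals it is of the form $T_Q$. On the last interval we use the coordinates $(v,y,z)$, where $v=x-G(y)$. Then $J_t$ fixes $y$ and acts on $(v,z)$ by a matrix
\[
\begin{pmatrix}\lambda&s\\ s(\lambda-1)&\lambda+s(1-\lambda)\end{pmatrix},\qquad s\in[0,1],
\]
whose determinant is at least $\lambda^2$.

Clearly $\lip(J_s-J_t)\leq K|s-t|$. Let $p\in N_\eta$ and $d=\delta(p)$. Each member of the list moves $p$ by at most $Kd$, so $\norm{J_s(p)-J_t(p)}\leq K|s-t|d$. By \eqref{eq:thin} and the choice of $n$, the first component of $J_t(p)$ is always within $4M\eta d=d/(2M)$ of one of the points $P_{k/n}(x)$. Since $\delta(P_{k/n}(x))\geq d/M$, we conclude that $\delta(J_t(p))\geq d/(2M)$.

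It follows that we can divide $[0,n+3]$ into at most $K$ intervals $[t_i,t_{i+1}]$ so that each mapping
\[
q_i:=(J_{t_{i+1}}-J_{t_i})\circ J_{t_i}^{-1}
\]
is $1/4$-Lipschitz on $W$ and satisfies $\norm{q_i}\leq\delta/4$ on $J_{t_i}(N_\eta)$. Let $\tilde q_i(p)$ be the point of $\cl B(0,\delta(p)/4)$ nearest to $q_i(p)$. Then $\tilde q_i$ is $1/2$-Lipschitz, so $\id+\tilde q_i$ is $\delta$-tame with constant $2$. It coincides with $J_{t_{i+1}}\circ J_{t_i}^{-1}$ on $J_{t_i}(N_\eta)$. The composition of these mappings is the required $h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tubes}]
We first find a bilipschitz bijection $\Psi$ of $W$ and radii $\alpha\leq R_1$, $\rho$ and $R_3$ such that
\begin{equation}\label{eq:chain}
\Psi(N_\alpha)\subseteq N'_\rho,\qquad N'_{10\rho}\subseteq\Psi(N_{R_1}),\qquad\Psi(N_{11R_1})\subseteq N'_{R_3},
\end{equation}
and such that, for $p\in N_{11R_1}$,
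\begin{equation}\label{eq:near}
\norm{\Psi(p)-p}\leq K\delta(p),\qquad K^{-1}\delta(p)\leq\delta'(\Psi(p))\leq K\delta(p).
\end{equation}
All constants will depend only on $M$.

If $\delta=\delta'$ is constant, then \eqref{eq:GF} gives $N_R\subseteq N'_{3MR}$ and $N'_R\subseteq N_{3MR}$ for all $R\geq1$. So we may take $\Psi=\id$, $\alpha=1$, $\rho=3M$, $R_1=90M^2$ and $R_3=33MR_1$. In this case every constant below is polynomial in $M$.

In general, put $\alpha:=\eta$ and $\rho:=\eta/10$, and let $h$ be given by Lemma~\ref{lemma:undo} for $\lambda:=\rho/R_0$. Then $h(N_\eta)\subseteq s'_\lambda(N'_{R_0})=N'_\rho$. Choose $R_1,R_2\geq1$ with
\[
N_{R_0}\subseteq h(N_{R_1}),\qquad h(N_{11R_1})\subseteq N_{R_2}.
\]
Now apply the lemma with the roles of $F$ and $G$ exchanged. For $\mu:=\eta/R_2$ it gives a $\delta'$-tame $h'$ with $h'=s_\mu$ on $N'_\eta$. Define
\[
\Psi:=(h')^{-1}\circ s_\mu\circ h.
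\]
The mapping $(h')^{-1}\circ s_\mu$ is the identity on $N'_\eta$, and $h(N_\eta)\subseteq N'_\rho\subseteq N'_\eta\subseteq h(N_{R_1})$. This gives the first two inclusions of \eqref{eq:chain}. The third holds for a suitable $R_3$, because $s_\mu(h(N_{11R_1}))\subseteq N_\eta\subseteq N'_{R_0}$. To check \eqref{eq:near}, follow $p$ through the three mappings. The first two move it by at most $K\delta(p)$, change $\delta$ by a bounded factor, and bring it into $N_\eta$. There $\delta$ and $\delta'$ are comparable by \eqref{eq:thin}, and the last mapping is $\delta'$-tame.

Next we parametrise the tubes by
\begin{align*}
\nu(x,u_1,u_2)&:=\bigl(x,\;F(x)+R_1\delta(x)u_1,\;R_1\delta(x)u_2\bigr),\\
\nu'(y,u_1,u_2)&:=\bigl(G(y)+\rho\delta'(y)u_1,\;y,\;\rho\delta'(y)u_2\bigr).
\end{align*}
These map $U\times B_R$ homeomorphically onto $N_{R_1R}$, and $U'\times B_R$ homeomorphically onto $N'_{\rho R}$. For bounded $R$ and $q$ near $p$, the distance $\norm{\nu(p)-\nu(q)}$ is comparable to $\delta(x)\varrho(p,q)$. The same holds for $\nu'$ with $\delta'(y)$. By \eqref{eq:chain} and \eqref{eq:near}, the mapping $\phi:=(\nu')^{-1}\circ\Psi\circ\nu$ is therefore $K$-controlled on $U\times B_{11}$. It takes values in $U'\times B_K$, and it satisfies \eqref{tu2}.

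For \eqref{tu3}, let $p_k=(x_k,u_k)\in U\times\cl{B_{10}}$ and suppose that $\phi(p_k)$ converges in $U'\times E$. Then $\nu(p_k)$ converges in $W$, and $\inf_k\delta(x_k)>0$ by \eqref{eq:near}. Thus $p_k$ converges in $U\times\cl{B_{10}}$.

Finally, \eqref{tu1} holds with $B_{\alpha/R_1}$ in place of $B_{1/2}$. We correct this by precomposing, in the variable $u$, with a radial $CR_1/\alpha$-bilipschitz bijection of $E$ which is the identity outside $B_1$ and maps $B_{1/2}$ into $B_{\alpha/R_1}$.
\end{proof}

\section{A swindle in the fibre.}\label{sec:swindle}
Let $V:=E\oplus\R$. We identify $\hat V:=V\cup\set\infty$ with the unit sphere $S$ of $V\oplus\R$ by stereographic projection, and give it the metric of $S$. On $B(0,R)$, $R\geq1$, this metric is $CR^2$-bilipschitz to that of $V$. Balls in this section are balls of $V$. Put
\[
\mc P:=U\times\hat V,\qquad\mc P':=U'\times\hat V.
\]
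Let $\phi$ and $K$ be given by Proposition~\ref{prop:tubes}. In this section \emph{controlled} means $CK^c$-controlled.

\begin{prop}\label{prop:swindle}
There is a controlled bijection $\Xi\colon\mc P\to\mc P'$.
\end{prop}
\begin{proof}
We show that $\mc P'$ arises from $\mc P$ by refilling one hole, and that refilling a second hole undoes this. We then refill infinitely many pairs of holes.

\paragraph{Two holes.} Let $\bar\phi:=\phi\times\id$ on $U\times B_{11}\times(-11,11)\subseteq\mc P$. This is a controlled mapping onto an open subset of $\mc P'$. By Proposition~\ref{prop:tubes}\eqref{tu3}, it sends closed subsets of $U\times\cl{B_{10}}\times[-10,10]$ to closed subsets of $\mc P'$. Let $w:=(0,4)\in E\oplus\R$, and define closed holes $D_i$ with open neighbourhoods $D_i^+$ by
\[
D_0:=\hat V\setminus B(0,9),\quad D_0^+:=\hat V\setminus\cl B(0,8),\qquad D_1:=\cl B(w,2),\quad D_1^+:=B(w,3).
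\]
Parts \eqref{tu1} and \eqref{tu2} of Proposition~\ref{prop:tubes} give
\begin{align}
\bar\phi(U\times B(0,1/2))&\subseteq U'\times B(0,2),\label{eq:a}\\
U'\times B(w,1)&\subseteq\bar\phi(U\times D_1),\label{eq:b}\\
U'\times\cl B(0,9)&\subseteq\bar\phi(U\times B_1\times[-9,9]).\label{eq:c}
\end{align}

There is a $C$-bilipschitz bijection $\beta$ of $\hat V$ which is the identity on $B(0,2)$ and satisfies $\beta^{-1}(D_0)\subseteq B(w,1)$. Indeed, after the inversion $u\mapsto u/\norm u^2$, the task is to move $\cl B(0,1/9)$ into a given open ball in $B(0,1/2)$, keeping the complement of $B(0,1/2)$ fixed. To do so, shrink it radially and then slide it by the flow of a cut-off constant vector field.

By \eqref{eq:c}, the mapping
\[
\omega:=\bar\phi^{-1}\circ(\id\times\beta)
\]
is a controlled bijection of $U'\times\beta^{-1}(B(0,9))$ onto an open subset of $\mc P$. Its domain contains the closed set $\mc T:=U'\times(\hat V\setminus B(w,1))$, and it maps closed subsets of $\mc T$ to closed subsets of $\mc P$. By \eqref{eq:b}, $\mc T$ contains $\mc P'\setminus\bar\phi(U\times D_1)$. So we may define
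\[
j:=\omega\circ\bar\phi\qquad\text{on}\qquad\mc Q:=U\times\bigl(\hat V\setminus(D_0\cup D_1)\bigr).
\]
This mapping is controlled, and by \eqref{eq:a} it is the identity on $U\times B(0,1/2)$. Consider the sets
\[
Y_0:=\omega\bigl(\mc P'\setminus\bar\phi(U\times\cl B(0,8))\bigr),\qquad
Y_1:=\mc P\setminus\omega\bigl(\mc P'\setminus\bar\phi(U\times D_1^+)\bigr).
\]
They are open in $\mc P$ by the closedness properties just noted. They are disjoint, since $D_1^+\subseteq B(0,8)$. Directly from the definitions,
\begin{equation}\label{eq:cover}
\mc P=j(\mc Q)\cup Y_0\cup Y_1,\qquad Y_i\cap j(\mc Q)=j\bigl(U\times(D_i^+\setminus D_i)\bigr).
\end{equation}

To \emph{refill} $D_i$ means to delete $U\times D_i$ from $\mc P$ and to attach a copy of $Y_i$, identifying each $p\in U\times(D_i^+\setminus D_i)$ with $j(p)\in Y_i$. The resulting space has charts which are open subsets of $\mc P$, and its transition mappings are controlled. We call a bijection between such spaces controlled if it is so locally in all charts, with one constant, and we then write $\cong$. We will compose only four such bijections. There are two basic relations.
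\begin{enumerate}[(A)]
\item\label{A} Refilling $D_0$ alone gives a space $\cong\mc P'$. The bijection is $\bar\phi$ on $U\times B(0,9)$ and $\omega^{-1}$ on $Y_0$.
\item\label{B} Refilling both $D_0$ and $D_1$ gives a space $\cong\mc P$. By \eqref{eq:cover}, we may take $j$ on $\mc Q$ and the inclusions on $Y_0$ and $Y_1$.
\end{enumerate}

\paragraph{Infinitely many holes.} Transport $j$, $D_i$, $D_i^+$ and $Y_i$ by the inversion $u\mapsto u/(2\norm u^2)$ of the fibre, which is $C$-bilipschitz on $\hat V$, and keep the same names. Let $\ell$ denote the last coordinate of $V$. We now have
\[
D_0^+=B(0,1/16),\qquad D_1^+\subseteq B(0,1/2)\cap\set{\ell>1/14},
\]
and $j$ is the identity outside $U\times\cl B(0,1)$.

Choose orthonormal vectors $e_0,e_1,\ldots\in E$ and put $a_n:=10(e_n-e_0)$. The points $a_n$ form a bounded $14$-separated set with $a_0=0$. Translations by them are $C$-bilipschitz on $\hat V$. For $I,J\subseteq\N_0$ let $\mc M(I,J)$ be obtained from $\mc P$ by refilling $D_0+a_n$ for all $n\in I$ and $D_1+a_n$ for all $n\in J$. Each hole receives its own copy of $Y_0$ or $Y_1$, attached by the translation by $-a_n$ followed by $j$.

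Apply the translates of the bijection \eqref{B} over all the balls $B(a_n,2)$, $n\in\N$, simultaneously, and use the identity elsewhere. This gives
\begin{equation}\label{eq:cancel}
\mc M(\N_0,\N)\cong\mc M(\set0,\emptyset),\qquad\mc M(\N,\N)\cong\mc M(\emptyset,\emptyset)=\mc P.
\end{equation}

It remains to shift the holes of the first kind. The paths $\gamma_n(t):=(1-t)a_n+ta_{n+1}$, $t\in[0,1]$, satisfy
\[
\norm{\gamma_n(t)-\gamma_m(t)}\geq10\sqrt{(1-t)^2+t^2}\geq7\qquad\text{for }n\neq m.
\]
Let $\chi\colon V\to[0,1]$ be a $C$-Lipschitz function equal to $1$ on $B(0,1/16)$ and to $0$ outside $B(0,1/15)$. The vector field
\[
X_t(u):=\sum_{n\geq0}\chi(u-\gamma_n(t))\,(a_{n+1}-a_n)
\]
is bounded and $C$-Lipschitz, and it vanishes outside $B(0,20)$. Its time-one flow $\tau$ is therefore a $C$-bilipschitz bijection of $\hat V$. It translates $D_0^++a_n$ onto $D_0^++a_{n+1}$ for every $n\geq0$. It fixes $\set{\ell\geq1/15}$ pointwise, and hence every $D_1^++a_n$. Taking $\id\times\tau$ on the main chart, and the identity between the corresponding copies of $Y_i$, we get $\mc M(\N_0,\N)\cong\mc M(\N,\N)$. Together with \eqref{A} and \eqref{eq:cancel}, this yields
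\[
\mc P'\cong\mc M(\set0,\emptyset)\cong\mc M(\N_0,\N)\cong\mc M(\N,\N)\cong\mc P.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}\eqref{app2}]
Here $K'$ denotes constants of the form $C(KM)^c$. Let $\Theta$ and $\Theta'$ be given by Theorem~\ref{thm:absorb} for $\delta$ and $\delta'$. Define bijections $\vartheta\colon\mc P\to U$ and $\vartheta'\colon\mc P'\to U'$ by
\[
\vartheta(x,\sigma):=\Theta(x,\delta(x)\sigma),\qquad\vartheta'(y,\sigma):=\Theta'(y,\delta'(y)\sigma).
\]
For $q$ near $p=(x,\sigma)$, the distance $\norm{\vartheta(p)-\vartheta(q)}$ is comparable to $\delta(x)\varrho(p,q)$, and similarly for $\vartheta'$. Set
\[
\Phi:=\vartheta'\circ\Xi\circ\vartheta^{-1}\ \text{ on }U,\qquad\Phi:=F\ \text{ on }H\setminus U.
\]
By \eqref{eq:GF}, $F$ maps $H\setminus U$ bijectively onto $H\setminus U'$, with inverse $G$. Thus $\Phi$ is a bijection of $H$.

Let $z=\vartheta(x,\sigma)$ and $\Xi(x,\sigma)=(y,\sigma')$. The quantities $\delta(z)$, $\delta(x)$, $\delta'(F(x))$, $\delta'(y)$ and $\delta'(\Phi(z))$ are all comparable, within a factor $K'$. Hence $\Phi$ and $\Phi^{-1}$ have pointwise Lipschitz constants at most $K'$ on $U$ and $U'$. Moreover,
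\[
\norm{\Phi(z)-F(z)}\leq\norm{\Phi(z)-y}+\norm{y-F(x)}+M\norm{x-z}\leq K'\delta(z).
\]
Together with \eqref{eq:GF}, this also gives $\norm{\Phi^{-1}-G}\leq K'\delta'$ everywhere.

Let $z,z'\in H$. If the segment $[z,z']$ lies in $U$, then $\norm{\Phi(z)-\Phi(z')}\leq K'\norm{z-z'}$. Otherwise $\delta$ vanishes somewhere on it, so that $\delta(z)+\delta(z')\leq\norm{z-z'}$ and
\[
\norm{\Phi(z)-\Phi(z')}\leq\norm{F(z)-F(z')}+K'(\delta(z)+\delta(z'))\leq(M+K')\norm{z-z'}.
\]
The same argument applies to $\Phi^{-1}$. The claimed dependence of the constants comes from Proposition~\ref{prop:tubes}.
\end{proof}

\section{Separated nets.}\label{sec:nets}
To pass from approximation to extension, we must move one separated family onto another. Like the swapping constructions of~\cite{DK}, the next lemma works in disjoint tubes. In place of a graph colouring it uses a fresh orthogonal direction for each point.

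\begin{lemma}\label{lemma:move}
Let $(p_i)_{i\in I}$ and $(q_i)_{i\in I}$ be families in $H$ with $\norm{p_i-p_j}\geq s>0$ and $\norm{q_i-q_j}\geq s$ for $i\neq j$, and with $\norm{p_i-q_i}\leq D$ for all $i$. Then there is a $C(1+D/s)^2$-bilipschitz bijection of $H$ taking each $p_i$ to $q_i$.
\end{lemma}
\begin{proof}
The cardinality of $I$ is at most $\dim H$. Well-order $I$ so that every proper initial segment has cardinality less than $\dim H$. By induction choose unit vectors $w_i$ orthogonal to $p_j,q_j$ for $j\leq i$ and to $w_j$ for $j<i$. The mapping
\[
\Gamma_p(x):=x+\sum_{i\in I}\max\set{0,\frac s4-\frac{\norm{x-p_i}}2}w_i
\]
is a $2$-bilipschitz bijection taking $p_i$ to $p_i':=p_i+sw_i/4$. Define $\Gamma_q$ and $q_i'$ in the same way. The segments $[p_i',q_i']$ are at least $s/4$ apart: for $j<i$, the functional $\langle\cdot,w_i\rangle$ equals $s/4$ on the $i$-th segment and $0$ on the $j$-th.

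Fix $i$, and put $a:=s/16$ and $d:=\norm{p_i-q_i}$. Use orthogonal coordinates $(t,u)$ in which $p_i'=(0,0)$ and $q_i'=(d,0)$. Let $\psi\colon\R\to\R$ be the identity outside $(-a,d+a)$ and affine on $[-a,0]$ and on $[0,d+a]$, with $\psi(0)=d$. The bijection
\[
(t,u)\mapsto\bigl(t+\max\set{0,1-\norm u/a}(\psi(t)-t),\;u\bigr)
\]
takes $p_i'$ to $q_i'$ and is $C(1+d/a)^2$-bilipschitz. It is the identity outside the $\sqrt2a$-neighbourhood of the segment. These neighbourhoods are uniformly separated, so the mappings combine into one bijection $\Gamma$ with constant $C(1+D/s)^2$. We take $\Gamma_q^{-1}\circ\Gamma\circ\Gamma_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nets}]
Let $F$ and $G$ be $L$-Lipschitz extensions of $f$ and $f^{-1}$ to $H$. Put $M:=1+L^2$ and $\delta=\delta':\equiv R$. Since $A$ is an $R$-net, $\norm{x-G(F(x))}\leq MR$ for all $x$, and Theorem~\ref{thm:approx}\eqref{app1} applies. If $f(A)$ is an $R$-net, then also $\norm{y-F(G(y))}\leq MR$. The straight-line homotopies then show that $F$ is an $M$-equivalence, and we apply Theorem~\ref{thm:approx}\eqref{app2} instead.

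In either case we obtain a $K$-bilipschitz $\Phi_0\colon H\to H$ with $L\leq K\leq CL^c$ and $\norm{\Phi_0-F}\leq KR$. In the second case $\Phi_0$ is surjective. Compose it with the bijection given by Lemma~\ref{lemma:move} for the families $(\Phi_0(a))_{a\in A}$ and $(f(a))_{a\in A}$, with $s=r/K$ and $D=KR$. Since $R\geq r/2$, the result has the stated bound.
\end{proof}

The obstruction in $L_p$ is the Mazur map. The averaging argument below is a known one; compare Naor~\cite{Naor}.

\begin{prop}\label{prop:Lp}
Let $1<p<\infty$, $p\neq2$. There is a bilipschitz bijection between two separated nets of $L_p$ which has no Lipschitz extension $L_p\to L_p$.
\end{prop}
\begin{proof}
Let $q:=\min\set{p,2}$ and $s:=\max\set{p,2}$, and use the classical isomorphism $L_p\cong\ell_q\oplus\ell_s\oplus L_p$. The mapping $\mu\colon\ell_q\to\ell_s$, $\mu(x)_i:=\operatorname{sgn}(x_i)|x_i|^{q/s}$, satisfies $\norm{\mu(x)-\mu(x')}\leq2\norm{x-x'}^{q/s}$. So the shear $(x,y,z)\mapsto(x,y+\mu(x),z)$ and its inverse are Lipschitz up to an additive constant. The shear therefore maps any sufficiently separated net bilipschitzly onto a separated net.

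A Lipschitz extension of this restriction would yield a $K$-Lipschitz $\Phi\colon\ell_q\to\ell_s$ with $\norm{\Phi-\mu}\leq D$, for some $K$ and $D$. Restrict $\Phi$ to the first $n$ coordinates, project onto these coordinates, and average over signed permutations. Both bounds persist, and the averaged mapping is equivariant. For fixed $t>0$ it thus sends $t\epsilon$ to $\alpha\epsilon$ for every $\epsilon\in\set{-1,1}^n$, where $\alpha$ does not depend on $\epsilon$. Changing one sign gives $|\alpha|\leq Kt$, while $n^{1/s}|\alpha-t^{q/s}|\leq D$. Letting $n\to\infty$, we get $t^{q/s}\leq Kt$ for all $t>0$, which is false.
\end{proof}

\section{Compact sets.}\label{sec:compact}
Call a non-empty closed set $A\subseteq H$ \emph{$N$-avoidable} if there is an $N$-Lipschitz mapping $Z\colon H\times[0,\infty)\to H$ with
\[
Z(x,0)=x,\qquad\dist(Z(x,t),A)\geq t\qquad\text{for all }x\in H,\ t\geq0.
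\]
This is a Lipschitz form of the $Z$-set condition, and the next statement is the corresponding form of Anderson's theorem.

\begin{prop}\label{prop:Z}
Let $f\colon A\to A'$ be an $L$-bilipschitz bijection between $N$-avoidable sets. Then $f$ extends to a bilipschitz bijection of $H$ whose constant depends only on $L$ and $N$.
\end{prop}
\begin{proof}
Let $\delta,\delta'$ be the distance functions of $A,A'$, and let $Z,Z'$ witness avoidability. Let $F_0,G_0$ be $L$-Lipschitz extensions of $f,f^{-1}$, and put
\[
F(x):=Z'(F_0(x),\delta(x)),\qquad G(y):=Z(G_0(y),\delta'(y)).
\]
These are Lipschitz extensions of $f$ and $f^{-1}$ with $\delta'\circ F\geq\delta$ and $\delta\circ G\geq\delta'$, so they are admissible. Write $P:=G\circ F$. Join $\id$ to $P$ by running through the three families
\[
Z(x,s\delta(x)),\qquad Z\bigl((1-s)x+sP(x),\delta(x)\bigr),\qquad Z\bigl(P(x),(1-s)\delta(x)\bigr),\qquad s\in[0,1].
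\]
All these mappings fix $A$ and are uniformly Lipschitz. Since $\norm{P(x)-x}\leq(1+\lip(P))\delta(x)$, their speed in $s$ is bounded by a multiple of $\delta(x)$. Moreover,
\[
\delta(Z(w,t))\geq\max\set{t,\delta(w)-Nt}\geq\frac{\delta(w)}{N+1}\qquad\text{for all }w,t.
\]
As $\delta\circ P\geq\delta$, it follows that all the values above lie at distance at least $\delta(x)/(N+1)$ from $A$. So we have an $M$-deformation with $M=M(L,N)$. The same construction works for $F\circ G$, and Theorem~\ref{thm:main}\eqref{main2} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
We may assume $A\neq\emptyset$. The set $f(A)$ also meets closed balls in compact sets. By Proposition~\ref{prop:Z}, it suffices to show that every such set $A$ is $C$-avoidable. Let $C_0\geq1$ serve as the constant of Lemma~\ref{lemma:exchange}. For $n,m\in\Z$ the set
\[
S_{n,m}:=\set{\pi_r(a)\colon2^{n-1}\leq r\leq2^{n+1},\ a\in A,\ \norm a\leq2^n(|m|+2C_0+3)}
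\]
is compact. An orthonormal sequence tends to $0$ weakly, and hence uniformly on compact sets. So we can choose an orthonormal family $(\sigma_{n,m})$ with $|\langle\sigma_{n,m},v\rangle|\leq1/4$ for all $v\in S_{n,m}$.

Let $\chi(s):=\cos(\pi s/2)$ for $|s|\leq1$ and $\chi(s):=0$ otherwise, so that $\sum_m\chi(s-m)^2=1$. Define
\[
\sigma(x,r):=\sum_{n,m\in\Z}\chi(\log_2r-n)\,\chi(2^{-n}\norm x-m)\,\sigma_{n,m}\in S.
\]
At most four coefficients are non-zero, so they sum to at most $2$. For $r\leq r'$ we have $r\norm{\sigma(x,r)-\sigma(x',r')}\leq C(\norm{x-x'}+r'-r)$. By Lemma~\ref{lemma:exchange}, the mapping
\[
Z_0(x,r):=\Lambda_r(x,\sigma(x,r))\quad(r>0),\qquad Z_0(x,0):=x,
\]
is therefore $C$-Lipschitz.

Let $a\in A$ and $r>0$. If $\norm{a-x}>(C_0+1)r$, then $\norm{Z_0(x,r)-a}\geq r$. Otherwise $\pi_r(a)\in S_{n,m}$ for every pair $(n,m)$ with a non-zero coefficient. Then $|\langle\sigma(x,r),\pi_r(a)\rangle|\leq1/2$, and so
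\[
1\leq\norm{\sigma(x,r)-\pi_r(a)}=\norm{\pi_r(Z_0(x,r))-\pi_r(a)}\leq\frac{C_0}r\norm{Z_0(x,r)-a}.
\]
Thus $Z(x,t):=Z_0(x,C_0t)$ shows that $A$ is $C$-avoidable.
\end{proof}

\end{document}
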